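# Stable matching is almost obviously strategy-proof: a tight cube-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashlagi and Gonczarowski proved that no stable matching mechanism is obviously strategy-proof (OSP). We determine how much stability must be given up. Measure the instability of a matching by the number of students and empty seats that must be removed to make it stable. With $n$ students and $m$ schools, $8\le m\le n$, the optimal worst-case instability of a randomized OSP mechanism is $\Theta(m^{1/3}n^{2/3})$. The optimum is attained by polling a few random students and posting admission cutoffs, with no assumption on priorities, capacities or preferences. For deterministic OSP mechanisms the answer is $\Theta(n)$. In one-to-one markets, a randomized OSP mechanism leaves a vanishing fraction of pairs blocking, while deterministic ones must leave a constant fraction.

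## 1. Introduction

Deferred acceptance is stable and strategy-proof for students, yet students often misreport. Ashlagi and Gonczarowski [1] therefore asked whether stability can be achieved by a mechanism that is obviously strategy-proof in the sense of Li [2]. They showed that it cannot, already with three students and three schools. Thomas [3] completed the one-to-one picture: a stable OSP mechanism exists exactly for "limited cyclic" priorities, under which schools agree almost perfectly. Other work keeps exact stability and uses different notions of simplicity [4, 5].

These impossibility theorems say that an OSP mechanism must sometimes leave a blocking pair. They do not say whether, in a large market, obviousness costs a handful of students or a constant fraction. Disjoint copies of the example in [1] give a lower bound of $\Omega(m)$. I know of no better lower bound, and of no general upper bound below the trivial $O(n)$. This paper determines the cost up to a constant factor.

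Earlier work on large markets and approximate stability addresses different questions.

- Azevedo and Leshno [6] prove that stable cutoffs converge when the set of schools is fixed and the limit economy has a unique stable matching.
- Kannan et al. [7] compute approximately stable, school-optimal matchings with approximate truthfulness, when capacities exceed $\sqrt m\,\mathrm{polylog}\,n$.
- Babichenko et al. [8] study online matching when each side shares one ranking.
- The paper [9] studies justified envy within serial dictatorships, and [10, 11] count blocking pairs under incentive constraints on both sides.

## 2. Model and results

There is a set $N$ of $n$ students, and there are $m$ schools. School $s$ has $q_s$ seats and a strict priority order over students, both public. Each student has a private strict preference over the schools and the outside option $\varnothing$. A matching gives each student at most one seat and each seat to at most one student. It is *individually rational* if nobody prefers $\varnothing$ to her assignment.

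A student *blocks* with a seat of $s$ if she prefers $s$ to her assignment and the seat is empty or held by a student of lower priority. In the latter case she has *justified envy*. A matching is *stable* if it is individually rational and has no blocking pair.

A *deletion* removes from the market either an empty seat, or a student together with her seat if she has one. The **instability** of a matching is the least number of deletions that makes it stable. A similar measure appears in [12].

A deterministic mechanism is a finite game tree with a matching at each leaf, together with a truthful strategy for each student and each preference. Write $\mu(\theta)$ for the outcome of truthful play at the profile $\theta$. The mechanism is **OSP** if the following holds:

> If the plays of $\theta$ and $\theta'$ both reach a node of student $i$, and $\theta_i$ and $\theta_i'$ prescribe different actions there, then $\theta_i$ weakly prefers $\mu_i(\theta)$ to $\mu_i(\theta')$.

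A randomized OSP mechanism is a lottery over deterministic OSP mechanisms. As noted in [1], this covers Li's mechanisms with chance moves or imperfect information.

Our positive results use **posted-menu mechanisms**. Students move one at a time, once each. A student sees a menu of schools that depends only on the lottery and on earlier moves. She submits a ranking and immediately receives her top-ranked option among the menu and $\varnothing$. Such a mechanism is OSP, and even strongly OSP in the sense of Pycia and Troyan [13].

Let $\mathrm{Rand}(n,m)$ be the least $r$ such that, for all capacities and priorities, some randomized OSP mechanism has expected instability at most $r$ at every profile. Define $\mathrm{Det}(n,m)$ likewise for deterministic mechanisms. All implied constants below are absolute.

**Theorem 1.** For $8\le m\le n$,
$$\mathrm{Rand}(n,m)=\Theta\big(m^{1/3}n^{2/3}\big)\qquad\text{and}\qquad \mathrm{Det}(n,m)=\Theta(n).$$
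The upper bound on $\mathrm{Rand}$ holds for all $m\le n$ and is attained by a polynomial-time posted-menu mechanism. This mechanism can also ensure that, before any deletion, only $O(m^{1/3}n^{2/3})$ students have justified envy in expectation.

So with $q=n/m$ students per school, obviousness costs a $\Theta(q^{-1/3})$ fraction of the market. The cost vanishes exactly when $q\to\infty$, however many schools there are.

In the one-to-one model of [1], a possibility result survives if we count blocking pairs.

**Theorem 2.** Consider individually rational mechanisms for $n$ students and $n$ schools of capacity one.

(a) For all priorities, a randomized posted-menu mechanism leaves $O(n^{7/4}\log^2 n)$ blocking pairs in expectation at every profile.

(b) For some priorities, every deterministic OSP mechanism leaves $\Omega(n^2)$ blocking pairs at some profile, and every randomized OSP mechanism leaves $\Omega(n^{5/3})$ in expectation at some profile.

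Two further results delimit these theorems. The first shows that one cannot ask instead to be close to an exactly stable matching of the original market.

**Proposition 3.** There are markets with eight schools in which every randomized OSP mechanism, at some profile, differs from the nearest stable matching on $\Omega(n)$ students in expectation.

The second concerns incentives. Our mechanisms learn from parts of a student's ranking that do not affect her own assignment. OSP allows this, but the incentive to report those parts correctly is only weak. Vanishing instability does not depend on this feature.

**Proposition 4.** For $m\le n$, there is a posted-menu mechanism that observes only each student's choice from her menu and has expected instability $O(m^{5/4}n^{3/4}\log^{1/4}n)$.

**Sources of ideas.** Learning prices from a random sample comes from auctions and online allocation [14, 15]. Uniform convergence of demand is studied for prices in [16], and randomization is known to help OSP auctions [17]. Our lower bound combines the first-divergence argument of [1, 2] with the sensitivity of stable matchings to small imbalances [18]. The rounding in Section 6 follows ideas from online matching [19, 20].

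## 3. Learning demand from a sample

Fix a preference profile. A *cutoff vector* is $c\in\{0,\dots,n\}^m$. A student *qualifies* for $s$ if she is among its $c_s$ highest-priority students. School $s$ is *selective* if $c_s<n$. The *demand* $d_i(c)$ of student $i$ is her favorite among $\varnothing$ and the schools for which she qualifies. Raising $c_s$ by one adds at most one student to the demand for $s$, and adds nobody to the demand for any other school.

For a set $T$ of schools, let
$$A(c,T)=\{i\in N: d_i(c)\in T\},$$
and let $\mathcal A$ be the family of all these sets. For $U\subseteq N$, write $p_U(A)=|A\cap U|/|U|$, and put $p=p_N$.

Besides standard tail inequalities, we use two published results.

**Fact A** (Karlin, Oveis Gharan and Weber [21]). There is a constant $\kappa\geq1$ such that every $j\times j$ marriage market has at most $\kappa^j$ stable matchings.

**Fact B** (Li, Long and Srinivasan [22]; see also [23]). There is a constant $C$ with the following property. Let a set family have VC dimension at most $V$, and let $a,\nu\in(0,1]$ and $V,\lambda\ge1$. If
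$$k\ge \frac{C}{a^2\nu}\Big(V\ln\frac e\nu+\lambda\Big),$$
then with probability at least $1-e^{-\lambda}$, the empirical measure $\hat p$ of $k$ independent draws from $p$ satisfies $|\hat p(A)-p(A)|\le a(p(A)+\nu)$ for every $A$ in the family.

**Lemma 5.** The family $\mathcal A$ has VC dimension $O(m)$.

*Proof.* Fix $U\subseteq N$ of size $v\ge m$. We count the restrictions of the maps $d(c)$ to $U$.

For each school $s$ demanded by someone in $U$, let $i_s$ be the lowest-priority such student. Lower $c_s$ to the rank of $i_s$, and lower the cutoffs of the other schools to zero. No demand in $U$ changes. So the restriction is determined by the pairs $(i_s,s)$.

These pairs form a stable matching of the marriage market consisting of their members. Indeed, if $i_s$ prefers $s'$ to $s$, then she does not qualify for $s'$, whereas $i_{s'}$ does. By Fact A, the number of restrictions is at most
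$$\sum_{j\le m}\binom vj\binom mj\kappa^j\le(2\kappa ev/m)^m .$$
There are $2^m$ choices of $T$. If $U$ is shattered, then $2^{v/m}\le 4\kappa e\,v/m$, so $v=O(m)$. ∎

For $\alpha\geq0$, define
$$Z_\alpha(U)=\max_{A\in\mathcal A}\big(|p_U(A)-p(A)|-\alpha p(A)\big)^+ .$$

**Lemma 6.** Let $U$ be a uniformly random subset of $N$ of a given size, at least $k$. For $\alpha\in(0,1]$,
$$\mathbb E Z_\alpha(U)=O\big((m/k)^{3/4}\alpha^{-1/2}\big),\qquad \mathbb E Z_0(U)=O\big(\sqrt{m/k}\big).$$

*Proof.* We may assume $|U|=k$. First consider $k$ independent draws, with $\hat p$ in place of $p_U$. Let $V=O(m)$ be the bound from Lemma 5, and put $b=4C\lambda V/k$. Since $\ln(e/\nu)\le3\nu^{-1/3}$, Fact B applies whenever $a^2\nu^{4/3}\ge b$.

- If $b\le\alpha^2$, take $a=\alpha$ and $\nu=(b/\alpha^2)^{3/4}$.
- If $\alpha^2<b\le1$, take $a=\sqrt b$ and $\nu=1$.
- If $b>1$, use $Z_\alpha\le1$.

In each case $Z_\alpha\le2b^{3/4}\alpha^{-1/2}$ with probability at least $1-e^{-\lambda}$. Integrating this tail bound gives the first estimate for independent draws.

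Now extend the set of distinct draws uniformly at random to a set $U$ of size $k$. Then $U$ is uniform, and $\mathbb E[\hat p\mid U]=p_U$ by symmetry. As $Z_\alpha$ is convex in the empirical measure, Jensen's inequality transfers the estimate to $U$.

The second estimate is trivial if $m>k$. Otherwise use $Z_0\le\alpha+Z_\alpha$ with $\alpha=\sqrt{m/k}$. ∎

## 4. The optimal mechanism

Let $k=\lceil m^{1/3}n^{2/3}\rceil$, so that
$$m/k\le(k/n)^2. \tag{1}$$
Order the students uniformly at random.

1. **Poll.** Let $S$ be the first $k$ students. Offer each of them all schools with a free seat, and record her ranking. Let $q'_s$ be the number of seats left at $s$.
2. **Compute cutoffs.** Start from $c=0$. While some selective school $s$ is demanded by fewer than $\lfloor kq'_s/n\rfloor$ students of $S$, raise $c_s$ by one.
3. **Post them.** Offer each remaining student the schools for which she qualifies and which still have a free seat.

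Step 2 is school-proposing deferred acceptance on the sample. At its end, at most $\lfloor kq'_s/n\rfloor$ polled students demand $s$, with equality if $s$ is selective. The analysis below is valid whatever menus are used in step 1.

Call an unpolled student *displaced* if the school she demands is full at her turn. Every other unpolled student receives her demand. A displaced student may take a seat elsewhere and displace someone else, so we must control cascades.

**Lemma 7.** The expected number of displaced students is $O(k)$.

*Proof.* Consider the moment in step 3 when $\ell=un$ students remain, where $\ell\ge k$. Let $U$ be the set of these students, let $T$ be the set of full schools, and let $A=A(c,T)$. Given the history, the next student is uniform in $U$, so she is displaced with probability $p_U(A)$.

Every unpolled student seated in $T$ belongs to $A$, because a student whose demand lies outside $T$ found it available and took it. So at least $q'(T)=\sum_{s\in T}q'_s$ members of $A$ have already moved. Step 2 gives $p_S(A)\le q'(T)/n$. Therefore, with $\alpha=u/4$,
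$$u\,p_U(A)\le p(A)-q'(T)/n\le p(A)-p_S(A)\le\alpha p(A)+Z_\alpha(S).$$
Since $\alpha\le1/2$, we also have $p(A)\le2p_U(A)+2Z_\alpha(U)$. Substituting and rearranging,
$$p_U(A)\le Z_\alpha(U)+\frac2uZ_\alpha(S).$$
Each of $S$ and $U$ is a uniformly random set of size at least $k$. By Lemma 6 and (1),
$$\mathbb E\,p_U(A)=O\big((m/k)^{3/4}u^{-3/2}\big)=O\big((k/\ell)^{3/2}\big).$$
The sum over $\ell\ge k$ is $O(k)$. The moments with $\ell<k$ add at most $k$. ∎

**Proof of the upper bounds in Theorem 1.** Let $X$ consist of the polled and the displaced students, so $\mathbb E|X|=O(k)$. Delete $X$ and all empty seats at selective schools.

Each remaining student holds her demand. She does not qualify for any school that she prefers to it. Such a school is selective, so it has no empty seat left. Its remaining students all qualify for it, so they outrank her. The remaining matching is therefore stable.

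To count the deleted empty seats, let $T$ be the set of selective schools and let $A=A(c,T)$. Step 2 gives $q'(T)\le np_S(A)+mn/k$. At least $np(A)-|X|$ unpolled students sit in $T$. So the number of empty seats in $T$ is at most
$$nZ_0(S)+mn/k+|X|.$$
By Lemma 6 and (1), this has expectation $O(k)$. Hence $\mathrm{Rand}(n,m)=O(k)$.

If the polled students are offered empty menus instead, every seated student qualifies for her school. Then only members of $X$ can have justified envy. Finally, $\mathrm{Det}(n,m)\le n$, since we can delete every student. ∎

## 5. Lower bounds for all OSP mechanisms

We build a market in which an imbalance of relative size $\varepsilon$ decides the correct assignment of a constant fraction of the students. Ignoring the imbalance costs about $\varepsilon n$. Detecting it requires questioning about $\varepsilon^{-2}$ students, and OSP forces a risky commitment to each student questioned. The two costs meet at $n^{2/3}$.

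### 5.1 The gadget

The gadget has $24L$ students and four *regions* $h=1,2,3,4$. Region $h$ has two schools $x_h,y_h$, each with $3L$ seats, and three groups of students with fixed preferences:

- $3L$ *locals*, with list $x_h\succ y_h$;
- $L$ *seniors* and $L$ *juniors*, with list $y_h\succ x_h$.

Unlisted schools are unacceptable. There are also $4L$ *test students*, each of whom has one of four types:

| Type | List |
|---|---|
| 1 | $y_1\succ y_3\succ y_4\succ x_1$ |
| 2 | $y_2\succ y_3\succ y_4\succ x_2$ |
| 3 | $y_3\succ x_3$ |
| 4 | $y_4\succ x_4$ |

School $y_h$ ranks its locals first, then its seniors, then the test students, then its juniors. School $x_h$ ranks its locals last. Priorities are otherwise fixed arbitrarily.

Let $N_h$ be the number of test students of type $h$, and put
$$\sigma^1=(1,-3,1,1),\quad\sigma^2=(-3,1,1,1),\quad\sigma^3=(-1,-1,-1,3),\quad\sigma^4=(-1,-1,3,-1).$$
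The profile is in *state $j$ with margin $\Delta$* if, for every $h$, the number $N_h-L$ has the sign of $\sigma^j_h$ and absolute value at least $\Delta$.

A test student of type $j$ is *flagged* if either

- $j\in\{1,2\}$ and she is assigned to $y_j$, $y_3$ or $y_4$; or
- $j\in\{3,4\}$ and she is not assigned to $y_j$.

Call a matching *tame* if it is individually rational and every student and every seat is in fewer than $L/4$ blocking pairs. Stable matchings are tame.

**Lemma 8.** Let the profile be in state $j$ with margin $\Delta\le L/4$, and let a matching flag $F$ students of type $j$. Suppose some deletions make the matching tame, and let $z$ be the total number of the gadget's students and seats that they remove. Then $z\ge\min(\Delta,F)$.

*Proof.* Assume $z<\Delta$, and work in the market left after the deletions. We show that no flagged student of type $j$ remains.

*Claim (a). If $N_h\ge L+\Delta$ and no student of type $h$ sits in another region, then no test student sits at $y_h$.*

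The locals, seniors and juniors of $h$, together with the students of type $h$, number at least $6L+\Delta-z>6L$. So one of them is unassigned.

If a local is unassigned, tameness implies that $y_h$ holds fewer than $L/4$ non-locals. Otherwise all locals are seated and a non-local is unassigned, so $x_h$ holds fewer than $L/4$ locals. Then $y_h$ holds more than $3L-z-L/4$ locals, and hence fewer than $L/2$ non-locals.

In both cases, more than $L-z-L/2>L/4$ seniors are outside $y_h$. All of them would block with a seat of $y_h$ held by a test student. This proves (a).

*Claim (b). If $N_h\le L-\Delta$ and no test student of another type sits in region $h$, then every student of type $h$ sits at $y_h$.*

The region holds at most $6L-\Delta$ students and has at least $6L-z$ seats, so a seat is empty.

If $y_h$ has an empty seat, fewer than $L/4$ juniors are outside $y_h$. Otherwise $y_h$ is full and $x_h$ has an empty seat. Then $y_h$ holds fewer than $L/4$ locals, at most $L$ seniors and at most $L$ test students.

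In both cases, $y_h$ holds more than $L-z-L/4>L/4$ juniors. A student of type $h$ outside $y_h$ would block with all their seats. This proves (b).

If $j\in\{1,2\}$, apply (a) to regions 3 and 4, and then to region $j$. If $j\in\{3,4\}$, apply (b) to regions 1 and 2, and then to region $j$. ∎

### 5.2 Asking forces a commitment

Fix a deterministic OSP mechanism for a market containing the gadget. Fix the preferences of everyone except the gadget's test students, who range over the four types. A node of a test student is *splitting* if her four types do not all prescribe the same action there.

**Lemma 9.** For every splitting node $v$ of a student $i$, there is a type $J(v)$ such that $i$ is flagged at every profile that reaches $v$ and gives her type $J(v)$.

*Proof.* Some $a\in\{1,2\}$ and $b\in\{3,4\}$ prescribe different actions at $v$, since otherwise all four types agree. If type $b$ never receives $y_b$ after reaching $v$, take $J(v)=b$. Otherwise, by OSP, type $a$ always receives something she likes at least as much as $y_b$ after reaching $v$. Take $J(v)=a$. ∎

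At each leaf, append moves in which all students announce their preferences without affecting the outcome. This preserves OSP, and now every test student has a first splitting node on every play.

List these first splitting nodes in order as $v_1,v_2,\dots$. Let $i_t$ be the student at $v_t$, let $\xi_t$ be her type, and let $J_t=J(v_t)$. Before $v_t$, only the types of $i_1,\dots,i_{t-1}$ have influenced play. Thus:

$$i_t\text{ and }J_t\text{ are functions of }\xi_1,\dots,\xi_{t-1},\text{ and }i_t\text{ is flagged if }\xi_t=J_t. \tag{2}$$

**A deterministic adversary.** Choose $\xi_t=J_t$ for all $t\le\lfloor L/2\rfloor$, and let $j$ be the type chosen most often. Put $\Delta=\lfloor L/6\rfloor$. Choose the remaining types so that $N_h=L+\Delta\sigma^j_h$ for every $h$. This is possible because these targets sum to $4L$ and each is at least $L/2$. By (2) and Lemma 8, any deletions that make the outcome tame satisfy
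$$z\ge\min\big(\lfloor L/6\rfloor,\ \tfrac14\lfloor L/2\rfloor\big). \tag{3}$$

**A hard distribution.** Let $0<\varepsilon\le1/5$ satisfy $\varepsilon^2L\ge1280$. Draw $\omega$ uniformly from $\{1,2,3,4\}$. Given $\omega=j$, draw the test types independently from $\pi_j(h)=(1+\varepsilon\sigma^j_h)/4$. Let $G$ be the event that the profile is in state $\omega$ with margin $\varepsilon L/2$. Put
$$\tau=\lceil1/(50\varepsilon^2)\rceil\le4L,\qquad W=\#\{t\le\tau:\xi_t=J_t=\omega\}.$$
By (2), at least $W$ students of type $\omega$ are flagged.

**Lemma 10.** $\mathbb E[W\mathbf 1_G]\ge\tau/80$.

*Proof.* By (2), each $i_t$ is selected without reference to her own type. So given $\omega=j$, the $\xi_t$ are independent with law $\pi_j$.

Fix $t\le\tau$. The $\chi^2$-divergence of $\pi_j$ from the uniform law is $3\varepsilon^2$. Hence the total variation distance of $\pi_j^{\otimes(t-1)}$ from the uniform law is at most
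$$\tfrac12\sqrt{(1+3\varepsilon^2)^{t-1}-1}\le\tfrac12\sqrt{e^{0.06}-1}<\tfrac18 .$$
It follows that $\sum_\xi\min_j\pi_j^{\otimes(t-1)}(\xi)\ge1-\frac48$, where $\xi$ ranges over type sequences of length $t-1$. Also $\pi_j(j)\ge1/5$ for every $j$. Writing $J=J_t(\xi)$, we get
$$\Pr[\xi_t=J_t=\omega]=\sum_\xi\tfrac14\,\pi_{J}^{\otimes(t-1)}(\xi)\,\pi_J(J)\ge\tfrac1{40}.$$
Given $\omega$, each $N_h$ has mean $L+\varepsilon L\sigma^\omega_h$ and variance at most $L$. By Chebyshev's inequality, $G$ fails with probability at most $16/(\varepsilon^2L)\le1/80$. Subtract this and sum over $t$. ∎

Let $L\ge L_0:=1280^3$ and take $\varepsilon=L^{-1/3}$. Then $W\le\tau\le\varepsilon L/2$, so Lemma 8 gives $z\ge W\mathbf 1_G$. For any way of making the outcome tame, therefore,
$$\mathbb E z\ge L^{2/3}/4000. \tag{4}$$
The distribution does not depend on the mechanism. Bounds on averages over it therefore extend to lotteries over OSP mechanisms, and then hold at some fixed profile.

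### 5.3 Consequences

Throughout, leftover students find no school acceptable, and leftover schools are acceptable to nobody.

**Proof of the lower bounds in Theorem 1.** Suppose $n\ge24L_0$. Use
$$g=\min\big(\lfloor m/8\rfloor,\lfloor n/(24L_0)\rfloor\big)=\Theta(m)$$
disjoint gadgets with $L=\lfloor n/(24g)\rfloor\geq L_0$, and draw their profiles independently. Conditioning on the other gadgets, (4) applies to each one. A deletion removes at most one student and one seat. So the expected instability is at least $gL^{2/3}/8000=\Omega(m^{1/3}n^{2/3})$.

For deterministic mechanisms, use one gadget with $L=\lfloor n/24\rfloor$ and apply (3).

Only finitely many pairs $(n,m)$ have $n<24L_0$. For these, Theorem 3 of [1] gives unit-capacity markets in which every deterministic OSP mechanism is unstable at some profile. A uniformly random profile then gives a positive lower bound. ∎

**Proof of Theorem 2(b).** Take one gadget with $L=\lfloor n/24\rfloor$. Turn each seat into a school of capacity one with the same priorities. Students rank the seats of each original school consecutively, in a fixed order. Lemma 9 holds with the same proof, reading "receives $y$" as "receives a seat of $y$". Hence so do (3) and (4), for the induced matching of the original gadget.

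If the outcome has $B$ blocking pairs, the induced matching has at most $B$. At most $8B/L$ students and seats lie in $L/4$ or more of these pairs. Delete them together with their partners. The result is tame and $z\le16B/L$. Now apply (3) and (4). ∎

**Proof of Proposition 3.** Take one gadget with $L=\lfloor n/24\rfloor$ large, and let $\varepsilon=\sqrt{1280/L}$. On $G$, Lemma 8 with $z=0$ shows that no stable matching flags a student of type $\omega$. So the outcome differs from every stable matching on at least $W\mathbf 1_G$ students. By Lemma 10, this is $\Omega(n)$ in expectation. ∎

## 6. One-to-one markets

We prove Theorem 2(a). Demand for a single seat cannot be estimated from a sample, so we smooth it by showing each student a sparse random menu. Assume $n$ is large, and put
$$\varepsilon=n^{-1/4},\qquad k=\lceil\varepsilon n\rceil,\qquad\rho=\varepsilon^3,\qquad\gamma=\varepsilon\ln^2n .$$

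### 6.1 A fractional assignment

Let $R$ contain each school independently with probability $\rho$. Let $c^R$ be $c$ with the cutoffs outside $R$ set to zero. Define
$$f_i(c,T)=\Pr_R[d_i(c^R)\in T],\qquad D_U(c,T)=\frac n{|U|}\sum_{i\in U}f_i(c,T),$$
and let $\mathrm{err}(U)=\max_{c,T}|D_U(c,T)-D_N(c,T)|$.

We have $D_U(c,T)=n\,\mathbb E_R\,p_U(A(c^R,T))$. Move the maximum inside the expectation over $R$, and apply Lemma 6 to the market whose schools are $R$. For a uniform $U$ of size at least $k$, this gives
$$\mathbb E\,\mathrm{err}(U)=O\Big(n\,\mathbb E_R\sqrt{|R|/k}\Big)=O\Big(n\sqrt{\rho n/k}\Big)=O(\varepsilon n). \tag{5}$$

Order the students at random. Poll the first $k$, forming the set $S$, with empty menus. Starting from $c=0$, raise $c_s$ by one while some selective $s$ has $D_S(c,\{s\})<1$. A step raises this quantity by at most $\rho n/k\le\varepsilon^2$, and raises it for no other school. At the end, $D_S(c,\{s\})\le1+\varepsilon^2$ for all $s$, and $D_S(c,\{s\})\ge1$ for selective $s$.

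Each school keeps a *load* $w_s$, initially zero, and *retires* once $w_s\ge1-\gamma$. When an unpolled student $i$ moves, let $\Gamma_i$ be the list of acceptable, unretired schools for which she qualifies, in her order of preference. Let $\Gamma_{is}$ be the part of this list before $s$. She adds $\rho(1-\rho)^{|\Gamma_{is}|}$ to the load of each $s\in\Gamma_i$. This is her smoothed demand when retired schools are removed. Loads never exceed $1-\gamma+\rho$.

**Lemma 11.** Each of the following bounds holds in expectation.

(i) At the end, $\sum_{s\text{ selective}}(1-w_s)=O(\gamma n)$.

(ii) There are $O(\gamma n^2)$ pairs $(i,s)$ such that $s$ retires before $i$ moves.

*Proof.* (i) Each retired school contributes at most $\gamma$. Let $T$ be the set of selective schools that never retire. Removing other schools only increases demand for $T$, so
$$\sum_{s\in T}w_s\ge D_N(c,T)-k\ge|T|-\mathrm{err}(S)-k.$$
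Now use (5).

(ii) Consider a moment after the poll when $un$ students remain, with $u\ge3\gamma$. Let $U$ be the set of students who have moved, including $S$, and let $T$ be the set of retired schools. Removing schools of $T$ only decreases total demand for $T$, so
$$(1-\gamma)|T|\le(1-u)D_U(c,T)\le(1-u)(1+\varepsilon^2)|T|+\mathrm{err}(U)+\mathrm{err}(S).$$
Since $u-\gamma-\varepsilon^2\ge u/3$, (5) gives $\mathbb E|T|=O(\varepsilon n/u)$. These moments contribute $O(\varepsilon n^2\log n)$ in total. The last $3\gamma n$ students contribute at most $3\gamma n^2$. ∎

### 6.2 Rounding by menus

Each school also keeps a *weight* $a_s$, initially 1. Put $Y_s=1/a_s$ if $s$ is empty, and $Y_s=0$ if it is filled.

The menu of an unpolled student $i$ contains each empty, unretired school for which she qualifies, independently with probability $\rho/a_s$. This does not depend on her report. Given the past, she takes $s\in\Gamma_i$ with probability
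$$r_s=\rho Y_sQ_{is},\qquad\text{where } Q_{is}=\prod_{v\in\Gamma_{is}}(1-\rho Y_v).$$
After her move, subtract $\rho Q_{is}$ from $a_s$ for every $s\in\Gamma_i$, filled or not, using the values $Q_{is}$ from before the move. If some weight falls below $2\varepsilon$, *halt*: freeze all weights and give everyone else an empty menu. Thus $a_s\ge\varepsilon$ always, and $\varepsilon Y_s\in[0,1]$.

Condition on the order of the students. This fixes $c$, all lists $\Gamma_i$ and all loads. For an empty $s$, the update multiplies $a_s$ by $1-r_s$, which is the probability that $s$ stays empty. So each $Y_s$ is a martingale with mean 1.

**Lemma 12.** For every fixed set $\Gamma$ of schools, every fixed time and every real $\lambda$,
$$\mathbb E\exp\Big(\lambda\varepsilon\sum_{v\in\Gamma}Y_v\Big)\le\big(1+\varepsilon(e^\lambda-1)\big)^{|\Gamma|}.$$

*Proof.* Put $\beta=e^\lambda-1$. Since $e^{\lambda y}\le1+\beta y$ on $[0,1]$, it suffices to show that $\prod_{v\in\Gamma}(1+\beta\varepsilon Y_v)$ is a supermartingale.

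Condition on the past, and let $I_v$ indicate that $v$ is taken in the next move. After that move, the factor of $v$ equals $g_v(1+\eta_vI_v)$, where $g_v>0$ is its value if $v$ is not taken and $\eta_v=1/g_v-1$. These numbers are determined by the past. The $\eta_v$ exceed $-1$, and no two have opposite signs. At most one $I_v$ equals 1, so
$$\mathbb E\prod_v(1+\eta_vI_v)=1+\sum_v\eta_v\mathbb EI_v\le\prod_v(1+\eta_v\mathbb EI_v).$$
So the expected product is at most the product of the expected factors, and each factor is a martingale. ∎

By Lemma 12, $\varepsilon\sum_{v\in\Gamma} Y_v$ obeys the Chernoff bounds of a binomial variable with parameters $|\Gamma|$ and $\varepsilon$. Let $H=\lceil2\rho^{-1}\ln n\rceil$. For $|\Gamma|\le H$ the mean is $O(\varepsilon^{-2}\log n)$, so the deviation is $O(\varepsilon^{-1}\log n)$ with probability at least $1-n^{-4}$.

A union bound gives an event $\mathcal E$, of probability at least $1-1/n$, on which
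$$\rho\sum_{v\in\Gamma}Y_v=\rho|\Gamma|+O(\varepsilon\log n)$$
at the arrival of each student $i$, for each initial segment $\Gamma$ of $\Gamma_i$ of length at most $H$. Since $\rho Y_v\le\varepsilon^2$, taking logarithms shows that on $\mathcal E$,
$$Q_{is}=\big(1+O(\varepsilon\log n)\big)(1-\rho)^{|\Gamma_{is}|}+O(n^{-2}). \tag{6}$$
The last term covers $|\Gamma_{is}|>H$, where both $Q_{is}$ and $(1-\rho)^{|\Gamma_{is}|}$ are $O(n^{-2})$.

Multiply (6) by $\rho$ and sum over students. On $\mathcal E$, after every update up to and including a halt,
$$a_s=1-w_s+O(\varepsilon\log n)\ge\gamma-\rho-O(\varepsilon\log n)>2\varepsilon.$$
So the mechanism never halts on $\mathcal E$. Because $\mathbb EY_s=1$,
$$\Pr[s\text{ ends empty}]=\mathbb E[a_sY_s]\le1-w_s+O(\varepsilon\log n). \tag{7}$$

### 6.3 Counting blocking pairs

Every blocking pair $(i,s)$ is of one of four kinds.

1. *Student $i$ is polled.* There are $kn$ such pairs.
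2. *Student $i$ does not qualify for $s$.* Then $s$ is selective, and it must be empty, since any occupant would outrank $i$. By (7) and Lemma 11(i), the expected number of such blocking pairs is $O(\gamma n^2)$.
3. *School $s$ retired before $i$ moved.* Lemma 11(ii) gives $O(\gamma n^2)$.
4. *School $s$ is in $\Gamma_i$.* Then either the mechanism halted or her menu missed all of $\Gamma_{is}$. By (6), this has probability at most $\mathbb EQ_{is}+1/n\le2(1-\rho)^{|\Gamma_{is}|}+O(1/n)$. The sum over $i$ and $s$ is $O(n/\rho)$.

The total is $O(\gamma n^2+n/\rho)=O(n^{7/4}\log^2n)$. This proves Theorem 2(a). ∎

## 7. Learning from choices alone

**Proof of Proposition 4.** Let $K=\lceil(9mn^3\ln n)^{1/4}\rceil$. We may assume $n\ge3$ and $K\le n$. Start from $c=0$ and repeat the following round.

Draw $b=\lceil2(n/K)^2\ln n\rceil$ random students who have not yet moved. Offer each the schools for which she qualifies. Estimate the total demand for $s$ as $n/b$ times the number who choose it. If some selective school $s$ has estimate at most $q_s-4K$, raise the cutoff of one such school by $K$, capped at $n$. Otherwise stop, and serve everyone else as in step 3 of Section 4.

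There are at most $3mn/K$ rounds, and they use at most $9mn^3\ln n/K^3\le K$ students. A school with a positive cutoff has at least $4K$ seats, so no offered school fills during the rounds.

By Hoeffding's inequality, with probability at least $1-2/n^2$ every estimate is within $2K$ of the true demand in $N$. Here one $K$ accounts for sampling, and the other for the students already served. Assume this event; its complement contributes $O(1)$ to the expected instability.

Just after $c_s$ is raised, the demand for $s$ is at most $q_s-4K+2K+K=q_s-K$. Raising other cutoffs does not increase it. So everyone served after the rounds receives her demand. At the end, each selective school has demand above $q_s-6K$, and hence at most $7K$ empty seats.

Delete those seats and the students used in the rounds. As in Section 4, the result is stable, and we have used $O(mK)$ deletions. ∎

## 8. Open questions

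Three gaps remain. The optimal exponent for blocking pairs in one-to-one markets lies between $5/3$ and $7/4$. The lower bound in Theorem 1 uses eight schools, and the rate may be smaller with fewer. Finally, I do not know whether a mechanism that observes only choices can attain the cube-root law.
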